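# A short proof of the irreducibility criterion for tensor products of elementary Yangian modules

Claude

*Autonomous unpublished manuscript*

## Introduction

In this article we give a short proof of a theorem of M. Nazarov and V. Tarasov [NT] on the Yangian $\mathrm Y(\mathfrak{gl}_N)$. An elementary module $V_\omega(z)$ over this algebra depends on a skew Young diagram $\omega=\lambda/\mu$ and a complex number $z$. Its vector space $V_\omega$ is cut out of a tensor power of $\mathbb C^N$ by the fusion procedure of I. Cherednik [C]. Two diagrams give an $R$-matrix $R_{\omega\omega'}(u)$, a rational function with values in $\operatorname{End}(V_\omega\otimes V_{\omega'})$. Let $I_{ij}$ be the leading Laurent coefficient of $R_{\omega_i\omega_j}(u)$ at $u=z_i-z_j$. The theorem says that
$$
V_{\omega_1}(z_1)\otimes\dots\otimes V_{\omega_k}(z_k)
$$
is irreducible if and only if $I_{ij}$ is invertible for all $i<j$. This is [NT, Theorem 4.8], and Theorem 4.1 below.

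The difficult point is that the leading coefficient of $R_{\omega\omega}(u)$ at $u=0$ is a multiple of the flip. In [NT] this takes three sections. They develop the combinatorics of the Durfee rank, divisibility properties of the fusion element, an estimate of the order of the pole, and an induction on columns.

Analogous results were later found for other algebras. D. Hernandez [H] reduced irreducibility to pairs of factors for all simple modules over quantum affine algebras, using $q$-characters. E. Lapid and A. Mínguez [LM] treated ladder representations of $p$-adic groups through the Zelevinsky classification. The leading coefficient is a multiple of the flip precisely when the tensor square is simple, see [KKKO1]. Over quiver Hecke algebras such simplicity is known for the determinantial modules, which include those of skew shape [KKKO2, Section 10], [KKOP, Section 4]. That proof uses categorification of highest weight modules. It is the closest to ours in plan, because it deduces the skew case from the ordinary one.

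We make this deduction by a direct calculation with permutations. For an ordinary diagram the flip comes from a short identity for the Jucys–Murphy elements. The $R$-matrix of $\lambda$ is a product of four blocks: those of $\mu$ and of $\omega$, and two mixed ones. We move one mixed block to the other side of this equality, where it has no pole. A coordinate projection then removes both mixed blocks. What remains expresses the leading term for $\omega$ through those for $\lambda$ and $\mu$. No poles need to be counted.

This argument, the proof of Theorem 3.2, is the new part of the article. The other ingredients have known sources. Lemma 2.1 is [N1, Proposition 2.12]; its proof and Lemma 2.3 follow A. Molev [M]. Proposition 2.2 is a form of the higher Capelli identity of A. Okounkov [O] and Nazarov [N1]. The idea of obtaining the skew fusion element by projecting an ordinary one is taken from [N2]. Section 4 follows the last step of [NT], where it is credited to [KMT, MT]; we phrase it through submodules, as in [KKKO1]. We prove all of these ingredients here. The only results we quote are Schur orthogonality and the Jucys–Murphy theorem stated in Section 2.

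## 1. Products of $R$-matrices

In this section we fix notation and prove one lemma. Our operators act on tensor powers of a finite-dimensional complex vector space $H$. We call the tensor factors *places*, and write $P_{pq}$ for the exchange of the places $p$ and $q$. Every place $p$ carries a complex number $c_p$, its *label*. For disjoint ordered lists of places $J$ and $K$ put
$$
R_{pq}(u)=1-\frac{P_{pq}}{u+c_p-c_q}\,,\qquad
R_{JK}(u)=\prod_{p\in J}^{\longleftarrow}\ \prod_{q\in K}^{\longrightarrow}R_{pq}(u).
$$
An arrow shows the direction in which the index runs through its list. Factors without a common place commute, so the two product signs can be interchanged. Hence for concatenated lists
$$
R_{J_1J_2,K}(u)=R_{J_2K}(u)\,R_{J_1K}(u),\qquad
R_{J,K_1K_2}(u)=R_{JK_1}(u)\,R_{JK_2}(u). \tag{1.1}
$$
We also have the unitarity relation and the Yang–Baxter equation:
$$
R_{JK}(u)\,R_{KJ}(-u)=s_{JK}(u),\qquad
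s_{JK}(u)=\prod_{p\in J,\,q\in K}\Bigl(1-\frac1{(u+c_p-c_q)^2}\Bigr), \tag{1.2}
$$
$$
R_{JK}(u-v)\,R_{JM}(u)\,R_{KM}(v)=R_{KM}(v)\,R_{JM}(u)\,R_{JK}(u-v). \tag{1.3}
$$
For single places these are checked by multiplying out. For longer lists they follow by induction from (1.1).

Let $0$ be an extra place with label $0$. Call a subspace $V\subset H^{\otimes J}$ *stable* if $R_{J0}(u)$ preserves $V\otimes H$. By (1.2) it is the same to ask this of $R_{0J}(u)$. If $V$ is stable, then by (1.1) both $R_{JK}(u)$ and $R_{KJ}(u)$ preserve $V\otimes H^{\otimes K}$ for every list $K$.

Given a decomposition $H=L\oplus U$, let $\theta_{JK}$ be the operator that projects onto $L$ at each place of $J$, and onto $U$ at each place of $K$.

**Lemma 1.1.** *Let $G$ be a product of operators $1-\gamma_{pq}P_{pq}$ with scalar $\gamma_{pq}$, one for each $(p,q)\in J\times K$. Suppose that the factors with the same $p$ stand together. Then $\theta_{JK}\,G\,\theta_{JK}=\theta_{JK}$.*

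*Proof.* Expand $G$. Apply any term other than $1$ to a decomposable tensor with vectors of $L$ at $J$ and vectors of $U$ at $K$. Let $P_{pq}$ be the first exchange to act. It brings a vector of $U$ to the place $p$. The other exchanges involving $p$ come immediately afterwards, and involve places of $K$ not yet touched. So the place $p$ ends with a vector of $U$, and $\theta_{JK}$ kills the result. $\square$

## 2. Ordinary Young diagrams

In this section we find the leading term of the $R$-matrix for an ordinary diagram. Fix a standard tableau of shape $\lambda$ with entries $1,\dots,l$. Label the place $p$ by the content $c_p=j-i$ of the box $(i,j)$ that contains $p$. Let $C_k$ be the list $(1,\dots,k)$, and let $\lambda^{(k)}$ be the diagram filled by these entries.

The Jucys–Murphy elements are $X_p=P_{1p}+\dots+P_{p-1,p}$. We use the following classical theorem [J, Mu]. *The irreducible $S_k$-module of shape $\nu$ has a basis indexed by the standard tableaux of that shape. On each basis vector, $X_p$ acts by the content of the box containing $p$.*

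Let $Z_k\subset H^{\otimes k}$ be the joint eigenspace where $X_p=c_p$ for all $p\le k$. Let $E_k$ be the spectral projection onto it, a polynomial in $X_1,\dots,X_k$. A standard tableau is determined by its sequence of contents. Hence $Z_k$ is the tensor product of one basis vector $\xi$ of the module of shape $\lambda^{(k)}$ with the multiplicity space of that module. Moreover, $X_{k+1}$ is diagonalizable on $Z_k\otimes H$, and its eigenvalues there are contents of boxes addable to $\lambda^{(k)}$.

**Lemma 2.1.** *For a place $q\notin C_k$ put $Y_q=P_{1q}+\dots+P_{kq}$. Then*
$$
R_{qC_k}(u)\,E_k=\Bigl(1-\frac{Y_q}{u+c_q}\Bigr)E_k .
$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Put $v=u+c_q$ and $Y=Y_q-P_{kq}$, so that $YP_{kq}=P_{kq}X_k$. We have $E_k=E_{k-1}E_k$, and $E_{k-1}$ commutes with $P_{kq}$. By the inductive assumption the left side equals
$$
\Bigl(1-\frac Yv\Bigr)\Bigl(1-\frac{P_{kq}}{v-c_k}\Bigr)E_k
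=\Bigl(1-\frac Yv-\frac{P_{kq}\,(v-X_k)}{v\,(v-c_k)}\Bigr)E_k
=\Bigl(1-\frac{Y_q}v\Bigr)E_k .\qquad\square
$$

Since $Y_q$ commutes with $E_k$, the subspace $Z_k$ is stable, and for any list $J$ disjoint from $C_k$
$$
R_{JC_k}(u)\,E_k=\prod_{q\in J}^{\longleftarrow}\Bigl(1-\frac{Y_q}{u+c_q}\Bigr)E_k . \tag{2.1}
$$

From now on a prime denotes a second copy of a list, with the same labels. The letter $P$ denotes the flip of a tensor square, and $O(u)$ means $u$ times a rational function regular at $0$. Let $h_k$ be $k!$ divided by the dimension of the $S_k$-module of shape $\lambda^{(k)}$. Put
$$
r_k(u)=\frac{(-1)^k\,h_k}{(u+c_1)\cdots(u+c_k)}\,.
$$

**Proposition 2.2.** *On $Z_k\otimes Z_k$ we have $R_{C_kC_k'}(u)=r_k(u)\,\bigl(P+O(u)\bigr)$.*

*Proof.* For $p\in C_k$ put $Y_p=\sum_{q\in C_k'}P_{pq}$. By (2.1), on $Z_k\otimes Z_k$ the function $(u+c_1)\cdots(u+c_k)\,R_{C_kC_k'}(u)$ is a polynomial with constant term
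$$
(-1)^k\,(Y_k-c_k)\cdots(Y_1-c_1).
$$
Let $D_p$ be the sum of the products $P_{1q_1}\cdots P_{pq_p}$ over all sequences of distinct places $q_1,\dots,q_p\in C'_k$, with $D_0=1$. Then
$$
Y_p\,D_{p-1}=D_p+D_{p-1}X_p .
$$
Indeed, the summands $P_{pq}$ of $Y_p$ with $q\ne q_1,\dots,q_{p-1}$ give $D_p$. Those with $q=q_i$ give $D_{p-1}X_p$, because $P_{pq}P_{iq}=P_{iq}P_{ip}$. As $X_p=c_p$ on $Z_k$, the constant term equals $(-1)^kD_k$. Now
$$
D_k=P\cdot\sum_{\sigma\in S_k}\sigma\otimes\sigma^{-1}.
$$
By Schur orthogonality, the last sum acts on the tensor square of the irreducible module of shape $\lambda^{(k)}$ as $h_k$ times the flip. So it multiplies $\xi\otimes\xi$ by $h_k$, and acts on $Z_k\otimes Z_k$ as that scalar. $\square$

The next lemma is needed only to handle the limit in the fusion procedure.

**Lemma 2.3.** *Let $k<q\le l$. The function $E_k\,R_{1q}(-u)\cdots R_{kq}(-u)$ commutes with $E_k$. It is regular at $u=0$ unless $c_q$ is the content of a removable box of $\lambda^{(k)}$. If $q=k+1$, its value at $u=0$ is a multiple of $E_{k+1}$.*

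*Proof.* Put $v=u+c_q$. The operators $P_{pq}$ and $E_k$ are symmetric matrices in a tensor product basis. Transposing Lemma 2.1 therefore gives $E_kR_{qk}(u)\cdots R_{q1}(u)=(1-Y_q/v)E_k$. By (1.2) our function equals
$$
\varphi(v)\,(v-Y_q)^{-1}E_k,\qquad
\varphi(v)=v\prod_{p\le k}\frac{(v-c_p-1)(v-c_p+1)}{(v-c_p)^2}
=\frac{\prod_\alpha(v-\alpha)}{\prod_\beta(v-\beta)}\,.
$$
Here $\alpha$ and $\beta$ run through the contents of the addable and the removable boxes of $\lambda^{(k)}$; the last equality comes from telescoping along the rows. The operator $Y_q$ is conjugate to $X_{k+1}$ by a permutation commuting with $E_k$. So it is diagonalizable on the image of $E_k$, with eigenvalues among the $\alpha$. Hence poles can occur only at $v=\beta$. If $q=k+1$, then $Y_q=X_{k+1}$ and $c_q$ is one of the $\alpha$. The value at $v=c_q$ is then $\varphi'(c_q)\,E_{k+1}$. $\square$

## 3. Skew Young diagrams

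In this section we define $V_\omega$ and carry Proposition 2.2 over to it. Let $\omega=\lambda/\mu$ have $n>0$ boxes, let $\mu$ have $m$ boxes, and put $l=m+n$. Choose the standard tableau of Section 2 so that $1,\dots,m$ fill $\mu$. Let the remaining entries fill $\omega$ column by column, from left to right and from top to bottom. Put
$$
A=(1,\dots,m),\qquad B=(m+1,\dots,l),\qquad C=AB .
$$
Introduce one variable $\tau_j$ for each column of $\omega$. Put $t_p=\tau_j$ if $p\in B$ stands in column $j$, and $t_p=0$ if $p\in A$. Let $U=\mathbb C^N$, and consider the operator on $U^{\otimes n}$
$$
F(t)=\prod_{q\in B}^{\longrightarrow}\ \prod_{p\in B,\ p<q}^{\longrightarrow}R_{pq}(t_p-t_q).
$$
Define $F_\omega$ by setting $\tau_1=0$, then $\tau_2=0$, and so on. Proposition 3.1 shows that this is possible. In [NT] the element $F_\omega$ is the value of the same rational function at $\tau=0$, so the two definitions agree. Put $V_\omega=F_\omega\,U^{\otimes n}$.

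Now take $H=L\oplus U$ with $\dim L=m$. The group ring of $S_m$ acts faithfully on $L^{\otimes m}$, so we can fix a non-zero vector $a\in Z_m\cap L^{\otimes m}$. Write $\theta=\theta_{AB}$. Say that a vector of $H^{\otimes l}$ has *degree $m$* if it is a sum of tensors with $m$ factors in $L$ and $n$ factors in $U$.

**Proposition 3.1.** *The operator $F_\omega$ is well defined. For every $x\in V_\omega$ there is a vector $\hat x\in Z_l$ of degree $m$ such that $\theta\hat x=a\otimes x$.*

*Proof.* Consider the operator on $H^{\otimes l}$
$$
\Phi(t)=E_m\prod_{q\in B}^{\longrightarrow}\ \prod_{p<q}^{\longrightarrow}R_{pq}(t_p-t_q)
=E_m\cdot\prod_{p\in A}^{\longrightarrow}\ \prod_{q\in B}^{\longrightarrow}R_{pq}(-t_q)\cdot F(t).
$$
By Lemma 1.1 we have $\theta\,\Phi(t)(a\otimes w)=a\otimes F(t)w$ for all $w\in U^{\otimes n}$. We will show that setting $\tau_1,\tau_2,\dots$ to zero in turn makes $\Phi(t)$ a multiple $\Phi$ of $E_l$. Then $F_\omega$ exists, and for $x=F_\omega w$ we can take $\hat x=\Phi(a\otimes w)$.

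Let column $j$ of $\omega$ contain $k+1,\dots,k+d$. Suppose that $E_m$ and the factors with $q\le k$ have already become a multiple of $E_k$. The factors with $q>k+d$ are regular at $\tau_j=0$ for generic values of the later variables. It remains to consider
$$
E_k\prod_{k<q\le k+d}^{\longrightarrow}\ \prod_{p\le k}^{\longrightarrow}R_{pq}(-t_q)\ \cdot
\prod_{k<q\le k+d}^{\longrightarrow}\ \prod_{k<p<q}^{\longrightarrow}R_{pq}(t_p-t_q). \tag{3.1}
$$
This function is regular at the origin even when $t_{k+1},\dots,t_{k+d}$ are independent. For the second double product this holds because the contents in a column are distinct. For the first it follows from Lemma 2.3. Indeed, any box of $\lambda^{(k)}$ on the diagonal of $q$ lies above and to the left of $q$. The box just below it is then a box of $\lambda$ in a column before the $j$-th, and so belongs to $\lambda^{(k)}$. Thus no box on that diagonal is removable.

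We may therefore evaluate (3.1) by setting $t_{k+1},\dots,t_{k+d}$ to zero one at a time. Return its factors to their original order. The last statement of Lemma 2.3 then gives multiples of $E_{k+1},\dots,E_{k+d}$ in succession. $\square$

Repeated use of (1.3) for single places gives
$$
\prod_{p\in B}^{\longleftarrow}R_{p0}(u+t_p)\cdot F(t)=F(t)\cdot\prod_{p\in B}^{\longrightarrow}R_{p0}(u+t_p).
$$
Passing to the limit, we see that $V_\omega\subset U^{\otimes n}$ is stable. Take any two skew diagrams $\omega,\omega'$ and disjoint lists $J,K$ labelled by their contents in the column order. Then $R_{JK}(u)$ preserves $V_\omega\otimes V_{\omega'}$. Its restriction is the $R$-matrix $R_{\omega\omega'}(u)$ of [NT].

**Theorem 3.2.** *We have*
$$
R_{\omega\omega}(u)=\frac{r_l(u)}{r_m(u)\,s_{BA}(u)}\,\bigl(P+O(u)\bigr).
$$

*Proof.* We work in $H^{\otimes l}\otimes H^{\otimes l}$, with the places $A,B,A',B'$. By (1.1),
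$$
R_{CC'}(u)=R_{BA'}(u)\,R_{BB'}(u)\,R_{AA'}(u)\,R_{AB'}(u).
$$
Using (1.2) we rewrite this as
$$
R_{A'B}(-u)\,R_{CC'}(u)=s_{BA}(u)\,R_{BB'}(u)\,R_{AA'}(u)\,R_{AB'}(u). \tag{3.2}
$$

I. *The restriction of $R_{A'B}(-u)$ to $Z_l\otimes Z_l$ is regular at $u=0$.* By (1.1),
$$
R_{A'B}(-u)=\bigl[\,r_m(-u)\,R_{A'A}(-u)^{-1}\bigr]\cdot\bigl[\,r_m(-u)^{-1}R_{A'C}(-u)\bigr].
$$
On $Z_l\otimes Z_l$ the second bracket is a polynomial in $u$ by (2.1). By stability its values lie in $Z_l\otimes Z_m\otimes H^{\otimes n}$. This space is contained in $(Z_m\otimes H^{\otimes n})^{\otimes2}$, where the first bracket is regular by Proposition 2.2.

II. *Put $\Theta=\theta\otimes\theta$. If $w_1,w_2$ have degree $m$, then*
$$
\Theta\,R_{AB'}(u)(w_1\otimes w_2)=\Theta\,R_{A'B}(-u)(w_1\otimes w_2)=\theta w_1\otimes\theta w_2 .
$$
We have $\Theta=\theta_{AB'}\,\theta_{A'B}$. In degree $m$, having $L$ at all places of $A$ is equivalent to having $U$ at all places of $B$. So each of $\theta_{AB'}$ and $\theta_{A'B}$ alone sends $w_1\otimes w_2$ to $\theta w_1\otimes\theta w_2$. Since $\theta_{A'B}$ commutes with $R_{AB'}(u)$, Lemma 1.1 gives
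$$
\Theta\,R_{AB'}(u)(w_1\otimes w_2)=\theta_{AB'}\,R_{AB'}(u)(\theta w_1\otimes\theta w_2)=\theta w_1\otimes\theta w_2 .
$$
The other equality is obtained by exchanging the two copies.

III. Take $x,y\in V_\omega$ and the vectors $\hat x,\hat y$ of Proposition 3.1. Apply both sides of (3.2) to $\hat x\otimes\hat y$, and then apply $\Theta$.

By Proposition 2.2, $R_{CC'}(u)(\hat x\otimes\hat y)=r_l(u)\bigl(\hat y\otimes\hat x+O(u)\bigr)$, with the remainder in $Z_l\otimes Z_l$. So by steps I and II the left side gives
$$
r_l(u)\,\bigl(a\otimes y\otimes a\otimes x+O(u)\bigr).
$$
The projection $\Theta$ commutes with $R_{BB'}(u)$ and $R_{AA'}(u)$. So by step II the right side gives
$$
s_{BA}(u)\,R_{BB'}(u)\,R_{AA'}(u)\,(a\otimes x\otimes a\otimes y).
$$
Here $R_{AA'}(u)(a\otimes a)=r_m(u)\bigl(a\otimes a+O(u)\bigr)$, again by Proposition 2.2. Contract the places $A,A'$ with a linear form equal to $1$ on $a\otimes a$. We obtain
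$$
r_l(u)\,\bigl(y\otimes x+O(u)\bigr)=s_{BA}(u)\,r_m(u)\,\bigl(1+O(u)\bigr)\,R_{\omega\omega}(u)(x\otimes y),
$$
where $1+O(u)$ is a scalar function. This proves the theorem. $\square$

For example, let $\omega=(2,2)/(1)$. Then $r_4(u)=12/(u^4-u^2)$, $r_1(u)=-1/u$ and $s_{BA}(0)=4$. The leading term is $3P/u$, in agreement with [NT, Proposition 4.7].

## 4. Tensor products of elementary modules

In this section we deduce the irreducibility criterion. From now on $H=U$. The Yangian $\mathrm Y(\mathfrak{gl}_N)$ is generated by the coefficients of the series $T_{ij}(u)=\delta_{ij}+T^{(1)}_{ij}u^{-1}+\dots$, where $1\le i,j\le N$. Its defining relations and comultiplication are
$$
(u-v)\,[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u),\qquad
T_{ij}(u)\mapsto\sum_k T_{ik}(u)\otimes T_{kj}(u).
$$
Let $e_{ij}\in\operatorname{End}U$ be the matrix units. For any list $J$, the assignment
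$$
\sum_{i,j}T_{ij}(u)\otimes e_{ji}\ \longmapsto\ R_{J0}(-u)
$$
makes $U^{\otimes J}$ a Yangian module, since the defining relations become (1.3) with $K$ and $M$ single places. By (1.1), concatenation of lists corresponds to the tensor product of modules. The submodules are exactly the stable subspaces. The *elementary module* $V_\omega(z)$ is the submodule $V_\omega\subset U^{\otimes n}$ obtained when $z$ is added to all the labels.

Take non-empty skew diagrams $\omega_1,\dots,\omega_k$ with all $V_{\omega_i}\ne0$, and any $z_1,\dots,z_k\in\mathbb C$. Put $V_i=V_{\omega_i}(z_i)$, and let $B_i$ be its list of places, with the shifted labels. On $V_i\otimes V_j$ we have $R_{B_iB_j}(u)=R_{\omega_i\omega_j}(z_i-z_j+u)$, which is a non-zero function by (1.2). Let $I_{ij}\neq0$ be its leading Laurent coefficient at $u=0$. Taking leading coefficients in (1.3) gives
$$
I_{ij}\,R_{B_i0}(v)\,R_{B_j0}(v)=R_{B_j0}(v)\,R_{B_i0}(v)\,I_{ij}. \tag{4.1}
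$$
So $I_{ij}$, preceded by the exchange of the two factors, is a homomorphism of modules $V_j\otimes V_i\to V_i\otimes V_j$.

**Theorem 4.1.** *The module $W=V_{\omega_1}(z_1)\otimes\dots\otimes V_{\omega_k}(z_k)$ is irreducible if and only if the operators $I_{ij}$ are invertible for all $1\le i<j\le k$.*

*Proof.* Suppose that these operators are invertible. Put $J=B_1\cdots B_k$. We first show that the leading coefficient of $R_{JJ'}(u)$ on $W\otimes W$ at $u=0$ is a non-zero multiple of the flip.

Write $I_{ij'}$ and $I_{i'j}$ for the leading coefficients of $R_{B_iB_j'}(u)$ and $R_{B_i'B_j}(u)$ on $W\otimes W$. Let $P_i$ exchange the two copies of $V_i$. By Theorem 3.2, $I_{ii'}$ is a non-zero multiple of $P_i$. For $i<j$ the operator $I_{i'j}$ is invertible, so $I_{ji'}I_{i'j}\ne0$. By (1.2) this product is a scalar. Now put
$$
Q_r=\prod_{i\le r}^{\longleftarrow}\ \prod_{j\le r}^{\longrightarrow}I_{ij'}
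=\bigl(I_{r1'}\cdots I_{r,(r-1)'}\bigr)\cdot I_{rr'}\,Q_{r-1}\cdot\bigl(I_{r-1,r'}\cdots I_{1r'}\bigr),\qquad Q_0=1 .
$$
Suppose that $Q_{r-1}$ is a non-zero multiple of $P_1\cdots P_{r-1}$. Then $I_{rr'}Q_{r-1}$ is a non-zero multiple of $P_1\cdots P_r$. Moving it to the right turns the last bracket into $I_{(r-1)',r}\cdots I_{1'r}$. The two brackets then cancel pair by pair, leaving a non-zero scalar. By induction, $Q_k$ is a non-zero multiple of $P=P_1\cdots P_k$. By (1.1), $Q_k$ is the product of the leading coefficients of the blocks of $R_{JJ'}(u)$. Being non-zero, it is the leading coefficient of $R_{JJ'}(u)$.

Now let $W_0\subset W$ be a submodule. Both $W_0$ and $W$ are stable, so $R_{JJ'}(u)$ preserves $W_0\otimes W$. Hence so does its leading coefficient, and $W\otimes W_0\subset W_0\otimes W$. This forces $W_0=0$ or $W_0=W$.

Conversely, suppose that some $I_{ij}$ with $i<j$ is not invertible. Choose such a pair with $j-i$ minimal. By (4.1) we have $V_i\otimes V_r\cong V_r\otimes V_i$ for $i<r<j$. So $W$ is isomorphic to a tensor product in which $V_i\otimes V_j$ occurs as two adjacent factors. By (4.1) again, the image of $I_{ij}$ is a non-zero proper submodule of $V_i\otimes V_j$. Therefore $W$ is reducible. $\square$

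Applying Theorem 4.1 to each pair of factors as well as to $W$, we recover [NT, Theorem 4.9].

**Corollary 4.2.** *The module $W$ is irreducible if and only if $V_{\omega_i}(z_i)\otimes V_{\omega_j}(z_j)$ is irreducible for all $i<j$.*
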